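\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation and Discussion}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Unstressed faces and lower bounds for manifolds]
{Unstressed faces and the generalized lower bound theorem for manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Face rings, general reductions, linkage, stresses, stacked manifolds.}

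\begin{abstract}
Let $K$ be an ideal generated by $d+1$ generic linear forms in the face ring
of a triangulated $(d-1)$-manifold. As in the approach of Polini, Ulrich and
Vitulli to cores of monomial ideals, we test monomials against an ideal linked
to $K$. In characteristic two, a face with $r\le d/2$ vertices passes the test
exactly when its link bounds in an explicit complex. We deduce that equality in
the generalized lower bound theorem forces stackedness even when $d=2r$. This
settles a conjecture of Bagchi for Betti numbers over $\F$. We also prove the
conjecture of Novik and Zheng on the support of affine stresses for generically
embedded spheres.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equality case of the generalized lower bound theorem for
manifolds, and about a local statement that lies behind it. Let $\Delta$ be a
triangulated closed connected manifold of dimension $d-1$, with $h$-numbers
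$h_j$ and reduced Betti numbers $\beta_j$. For $2\le r\le d/2$ the lower bound
in question is
\begin{equation}\label{glb}
h_r-h_{r-1}\ \ge\ \binom{d+1}{r}\sum_{j=1}^{r}(-1)^{r-j}\beta_{j-1}.
\end{equation}
One calls $\Delta$ \emph{$(r-1)$-stacked} if it is the boundary of a homology
$d$-manifold whose faces of dimension at most $d-r$ all lie in $\Delta$. Such
triangulations are expected to be the only ones for which (\ref{glb}) is an
equality.

For polytopes this expectation goes back to McMullen and Walkup \cite{MW}. It
was confirmed by Murai and Nevo \cite{MN1}, whose proof covers all spheres with
the weak Lefschetz property. For manifolds whose vertex links have that
property, work of Novik--Swartz, Murai--Nevo and Murai \cite{NS1,MN2,Mu} gives
the inequality and, if $2r<d$, the equality case. The Lefschetz hypothesis has
since been established in characteristic two \cite{PP,APP,KX}; see also
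\cite{A}. The middle case $d=2r$ is of a different nature. There
$h_r=h_{r-1}$ holds automatically for the vertex links, so the theorem for
spheres says nothing about them. Nor is it enough to know that the links are
stacked, as cyclic $4$-polytopes show. Bagchi \cite{Ba} proved the middle case
for $d=4$, answering a question of Novik and Swartz, and for locally tame
manifolds. He conjectured that it holds in general.

A second problem has the same critical case. Suppose that a simplicial
$(d-1)$-sphere is generically embedded in $\R^d$ and has no missing faces of
dimension greater than $d-r$. Novik and Zheng conjectured that every face with
$r$ vertices then lies in the support of an affine $r$-stress (see
\cite{NZ,MNZ}). For $r=2$ this is a theorem of Zheng \cite{Zh} on redundant
rigidity; see also \cite{CJT}. Murai, Novik and Zheng \cite{MNZ} studied stress
spaces by means of a socle computation that applies when $2r<d$. To our
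knowledge, neither conjecture was known for $d=2r\ge 6$.

Our view of unstressed faces comes from the theory of cores. Polini, Ulrich and Vitulli
\cite{PUV} showed that the core of a zero-dimensional monomial ideal is
$\operatorname{mono}(K)$, the largest monomial ideal inside one general
reduction $K$ (see \cite{FMPU} for an extension). Their proof uses linkage to
replace $K$ by a colon ideal, and then shows that the relevant monomials do not
depend on the coefficients of $K$. Now a face $F$ of a sphere is unstressed
exactly when its monomial $x_F$ lies in $\operatorname{mono}(K)$, where $K$ is
the reduction of the maximal ideal of the face ring generated by $d+1$ general
linear forms. We choose a parameter ideal
$\Theta\subset K$ and pair $x_F$ with $\Theta:K$, a test that still makes sense
for manifolds. If the pairing vanishes, duality supplies a unique witness $u$.
Since $x_F$ does not involve the coefficients of $K$, the equation for $u$ can
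be differentiated with respect to them.

Section 2 collects the tools we need, chiefly a differential identity in
characteristic two due to Papadakis--Petrotou and Karu--Xiao. In Section 3 we
show that $u$, viewed as a rational function of the coefficients, has only
simple poles, and that each residue is evaluation at a single point. These
points are supported on simplices, and the simplices fill in the link of $F$.
The outcome is Theorem~\ref{main}, which describes combinatorially the faces
that pass the test. It is a version of the generalized lower bound theorem for
one face at a time, with no hypothesis on the $h$-numbers or the missing faces.

In Section 4 we return to real coefficients and prove the conjecture on affine
stresses in a stronger form (Theorem~\ref{real}). In Section 5 we apply the main
theorem to all faces at once and characterize equality in (\ref{glb}) for every
$r\le d/2$ (Theorem~\ref{GLBT}). Betti numbers are taken over $\F$ there, so no
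orientability is needed, and a statement over $\Q$ follows. Bagchi's conjecture
allows any coefficient field; we do not treat fields of odd characteristic.

\section{Preliminaries}

In this section we fix the notation and record the facts about face rings that
will be used. None of them is new. Our general reference is \cite{BH}.

\begin{Assumptions}\label{setup}
Let $\Delta$ be a connected $\F$-homology manifold of dimension $d-1$ on the
vertex set $[n]$. Thus $\Delta$ is pure, and the link of every nonempty face $G$
has the $\F$-homology of a sphere of dimension $d-1-|G|$. If this also holds for
$G=\emptyset$, we call $\Delta$ a \emph{homology sphere}. Chains have
coefficients in $\F$ unless stated otherwise, and $[\Delta]$ is the sum of the
facets of $\Delta$. Fix $r$ with $2\le r\le d/2$ and write $m=d-r+1$. Set
\[
\hD=\{G\subset[n]\mid \text{every subset of $G$ with at most $m$ elements is in }\Delta\}.
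\]
A face $F\in\Delta$ with $|F|=r$ is called \emph{fillable} if the cycle
$[\lk_\Delta F]$ is a boundary in $\lk_{\hD}F$.
\end{Assumptions}

\begin{Notation}\label{ring}
Let $a_{sv}$ be variables, for $0\le s\le d$ and $v\in[n]$, and write
$b_v=a_{0v}$. Consider the fields
\[
k_0=\F(a_{sv}\mid s\ge1)\ \subset\ k=k_0(b_1,\ldots,b_n).
\]
Let $S=k[x_1,\ldots,x_n]$, let $k[\Delta]=S/I_\Delta$ be the face ring, and put
$x_G=\prod_{v\in G}x_v$. Set $\theta_s=\sum_v a_{sv}x_v$ and $\ell=\theta_0$.
We work with the $k[\Delta]$-ideals
\[
\Theta=(\theta_1,\ldots,\theta_d)\ \subset\ K=(\Theta,\ell)
\]
and the ring $A=k[\Delta]/\Theta$. As for any linear system of parameters in a
face ring, the quotient $A$ is spanned by squarefree monomials.

Write $A_j^*$ for the $k$-dual of $A_j$. We regard its elements as functionals
on $S_j$ as well, and we let $A$ act by $(gu)(h)=u(gh)$. Since $A$ is defined
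over $k_0$, the derivations $\partial_v=\partial/\partial b_v$ act on $A$ and on
$A_j^*$. They obey the Leibniz rule, and $\partial_v\ell=x_v$.

For $|G|=d$ let $[G]$ be the minor of $(a_{sv})$ with columns $G$ and rows
$1,\ldots,d$. For $|\tau|=d+1$ let $[\tau]$ be the maximal minor with columns
$\tau$. Define $\lambda^\tau\in k_0^n$ by $\lambda^\tau_v=[\tau\setminus v]$ for
$v\in\tau$ and $\lambda^\tau_v=0$ otherwise, and let $\ep_\tau$ denote
evaluation at $\lambda^\tau$. Then $\ep_\tau(\theta_s)=0$ for $s\ge1$, and
$\ep_\tau(\ell)=[\tau]\ne0$.
\end{Notation}

\begin{Notation}\label{volume}
Let $z$ be a $(d-1)$-cycle of the full simplex on $[n]$. There is a unique
functional $\vol_z$ on $S_d$ with the following properties (see
\cite{Le,PP,KX}). It vanishes on the multiples of $\theta_1,\ldots,\theta_d$ and
on every monomial whose support lies in no simplex of $z$, and
$\vol_z(x_G)=1/[G]$ for the simplices $G$ of $z$. It is additive in $z$, and
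\begin{equation}\label{simplex}
\vol_{\partial\tau}=\ep_\tau/\ep_\tau(x_\tau)\qquad\text{for }|\tau|=d+1 .
\end{equation}
We write $\vol=\vol_{[\Delta]}\in A_d^*$. Its values on monomials lie in $k_0$.

For a nonempty face $G$ let $A^G=k[\st_\Delta G]/(\theta_1,\ldots,\theta_d)$.
This quotient of $A$ is Artinian Gorenstein of socle degree $d-|G|$, and $x_G$
annihilates the kernel of $A\to A^G$. The functional $x_G\vol$ is nonzero on the
socle of $A^G$. Hence
\begin{equation}\label{star}
A^G_j\longrightarrow (A^G_{d-|G|-j})^*,\qquad y\mapsto x_Gy\vol,
\end{equation}
is bijective. In particular, for $u\in A_m^*$ and $v\in[n]$ there is a unique
$y_v\in A^v_{r-1}$ with
\begin{equation}\label{yv}
x_vu=x_vy_v\vol .
\end{equation}
If $\Delta$ is a homology sphere, then (\ref{star}) is also bijective for
$G=\emptyset$, where $A^\emptyset=A$.
\end{Notation}

The next identity was conjectured by Papadakis and Petrotou \cite{PP}, who
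proved special cases. The general form is due to Karu and Xiao \cite{KX}.

\begin{Theorem}\label{KX}
Let $v_1,\ldots,v_d\in[n]$, and let $\mu$ and $g$ be monomials of degree $d$ with
$x_{v_1}\cdots x_{v_d}\,\mu=g^2$. Then
\[
\frac{\partial}{\partial a_{1v_1}}\cdots\frac{\partial}{\partial a_{dv_d}}\vol(\mu)=\vol(g)^2 .
\]
\end{Theorem}

Both sides are additive in the cycle, so the case of the boundary of a simplex
already implies the identity for every $\Delta$. Below, $D$ always stands for a
product of operators $\partial/\partial a_{sv}$ with $0\le s\le d$. Such an
operator commutes with multiplication by squares.

\begin{Lemma}\label{squares}
Let $y\in S_j$ and let $g$ be a monomial of degree $d-j$.
\begin{itemize}
\item[(a)] If $2j\le d$ and $h$ is a monomial of degree $d-2j$ dividing $g^2$,
then $\vol(yg)^2=D\vol(y^2h)$ for some $D$.
\item[(b)] If $2j+2\le d$ and $x_v$ divides $g$, then
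$\vol(yg)^2=D\vol(\ell y^2x_vh)$ for some $D$ and some monomial $h$.
\end{itemize}
\end{Lemma}
\begin{proof}
Write $y=\sum c_\alpha x^\alpha$, so that $y^2=\sum c_\alpha^2x^{2\alpha}$. For
(a) write $g^2=x_{v_1}\cdots x_{v_d}h$ and apply Theorem~\ref{KX} to each
monomial $x^{2\alpha}h$. For (b) choose a divisor $x_vx_wh$ of $g^2$ of degree
$d-2j$. Since $\partial_w$ kills $k_0$ and all squares, we have
$\partial_w\vol(\ell y^2x_vh)=\vol(y^2x_vx_wh)$. Now use (a).
\end{proof}

We will need the following form of the Lefschetz theorem of \cite{PP,APP,KX}.

\begin{Lemma}\label{lefschetz}
Multiplication by $\ell$ is injective on $A^v_j$ for $v\in[n]$ and $j\le r-1$.
It is also injective on $A_m^*$; equivalently, $(k[\Delta]/K)_m=0$.
\end{Lemma}
\begin{proof}
If $\ell y=0$ in $A^v$, then $\ell yx_v=0$ in $A$. By Lemma~\ref{squares}(b),
$\vol(yg)=0$ for every monomial $g$ of degree $d-j$ divisible by $x_v$. Hence
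$y=0$ by (\ref{star}). If $u\in A_m^*$ and $\ell u=0$, then the elements in
(\ref{yv}) satisfy $\ell y_v=0$. Thus $x_vu=0$ for every $v$, and $u=0$.
\end{proof}

\section{Testing a face against the linked ideal}

In this section we prove the main theorem. We begin with the passage from $K$
to $\Theta:K$, which resembles \cite[Lemma 3.2]{PUV}.

\begin{Lemma}\label{linkage}
Let $F\in\Delta$ with $|F|=r$. The following are equivalent:
\begin{itemize}
\item[(a)] $\vol\big(x_F\cdot(\Theta:K)_{d-r}\big)=0$.
\item[(b)] There exists $u\in A_m^*$ with $\ell u=x_F\vol$.
\end{itemize}
The element $u$ is unique. If $\Delta$ is a homology sphere, these conditions
hold if and only if $x_F\in K$.
\end{Lemma}
\begin{proof}
Condition (a) says that the functional $x_F\vol$ vanishes on the kernel of
$\ell:A_{d-r}\to A_m$, and (b) says that it factors through this map. Uniqueness
follows from Lemma~\ref{lefschetz}. For a homology sphere, (\ref{star}) with
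$G=\emptyset$ turns (b) into $x_F\in\ell A_{r-1}$.
\end{proof}

\begin{Assumptions}\label{witness}
In addition to \ref{setup}, let $F$ and $u$ be as in Lemma~\ref{linkage}(b), and
define $y_v$ by (\ref{yv}). Multiplying (\ref{yv}) by $\ell$ and using
(\ref{star}) gives
\begin{equation}\label{local}
\ell y_v=x_F\qquad\text{in }A^v .
\end{equation}
Let $P=\F[a_{sv}\mid 0\le s\le d,\ v\in[n]]$. A \emph{pole} of $u$ is an
irreducible $q\in P$ that involves at least one $b_v$ and satisfies
$u(g)\notin P_{(q)}$ for some monomial $g$.
\end{Assumptions}

The first step is to bound the order of the poles.

\begin{Lemma}\label{simple}
With assumptions as in \ref{witness}, let $q$ be a pole of $u$. Then
$q\,u(g)\in P_{(q)}$ for every monomial $g$. Moreover $u(g)\notin P_{(q)}$ for
some monomial $g$ divisible by $x_F$.
\end{Lemma}
\begin{proof}
Let $g$ be a monomial of degree $m$ and choose $v$ with $x_v\mid g$. Then
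$u(g)=\vol(y_vg)$. By Lemma~\ref{squares}(b) and (\ref{local}) there are $D$
and a monomial $h$ with
\begin{equation}\label{cartier}
u(g)^2=D\vol(\ell y_v^2x_vh)=D\vol(x_Fy_vx_vh)=D\,u(x_Fx_vh).
\end{equation}
The operator $D$ preserves $P_{(q)}$ and commutes with $q^2$. Thus it preserves
$q^{-2j}P_{(q)}$ for every $j$. Let $e\ge1$ be the largest order of a pole along
$q$ among the values $u(g)$. Then (\ref{cartier}) gives
$2e\le2\lceil e/2\rceil$, so $e=1$. If all values of $u$ on monomials divisible
by $x_F$ were in $P_{(q)}$, then by (\ref{cartier}) $q$ would not be a pole.
\end{proof}

Next we use that $x_F\vol$ does not depend on $b_1,\ldots,b_n$. Differentiating
an equation at a generic point is a familiar device in rigidity theory
\cite{Co}. Here two derivatives are needed, and the characteristic matters,
because it makes the expression $\omega$ below both symmetric and alternating.

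\begin{Lemma}\label{commute}
With assumptions as in \ref{witness}, one has
$x_v\partial_wu=x_w\partial_vu$ for all $v,w\in[n]$.
\end{Lemma}
\begin{proof}
We may assume $v\ne w$. Applying $\partial_v$ to $\ell u=x_F\vol$ gives
$x_vu=\ell\partial_vu$. Applying $\partial_w$ to this equation gives
\[
\omega:=x_v\partial_wu+x_w\partial_vu=\ell\,\partial_v\partial_wu .
\]
On the other hand, (\ref{yv}) shows that $\omega=p\vol$, where
\[
p=x_v\partial_wy_v+x_w\partial_vy_w\in A_r .
\]

We claim that $\ell p=0$ in $A$. Differentiating (\ref{local}) yields
$\ell\partial_wy_v=x_wy_v$ in $A^v$, and likewise with $v$ and $w$ exchanged.
Hence $\ell p=x_vx_w(y_v+y_w)$. This is zero if $\{v,w\}\notin\Delta$. Otherwise
\[
x_vx_wy_v\vol=x_vx_wu=x_vx_wy_w\vol,
\]
so $y_v$ and $y_w$ have the same image in $A^{\{v,w\}}$ by (\ref{star}). The
claim follows.

For every monomial $h$ of degree $d-2r$ we now obtain
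\[
\vol(p^2h)=\omega(ph)=(\partial_v\partial_wu)(\ell ph)=0 .
\]
By Lemma~\ref{squares}(a), $\vol(pg)=0$ for every monomial $g$ of degree $d-r$.
Therefore $\omega=0$.
\end{proof}

Let $q$ be a pole of $u$ and let $\kappa$ be the residue field of $P_{(q)}$. By
Lemma~\ref{simple}, reducing $qu$ modulo $q$ gives a nonzero functional
$\overline u$ on $\kappa[x_1,\ldots,x_n]_m$. We call it the \emph{residue} of
$u$ along $q$.

\begin{Lemma}\label{residue}
With assumptions as in \ref{witness}, the residue $\overline u$ along any pole
$q$ is a nonzero multiple of evaluation at a point $\lambda\in\kappa^n$. The
support of $\lambda$ is a face of $\hD$ that contains $F$.
\end{Lemma}
\begin{proof}
The functional $\overline u$ vanishes on $I_\Delta$ and on the multiples of
$\theta_1,\ldots,\theta_d$. It also vanishes on the multiples of $\ell$, since
$u(\ell g)=\vol(x_Fg)\in k_0\subset P_{(q)}$ for every monomial $g$.

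We first show that $\partial_vq\ne0$ for some $v$. Let $Z$ be the set of
$(d+1)\times n$ matrices over $\overline{\mathbb F}_2$ whose rows, read as linear
forms, generate together with $I_\Delta$ an ideal that does not contain all
forms of degree $m$. This set is defined by minors and is stable under
$\mathrm{GL}_{d+1}$. It is a proper subset by Lemma~\ref{lefschetz}. The
existence of $\overline u$ shows that the defining minors are divisible by $q$.
Thus every component of the hypersurface $V(q)$ is a component of $Z$, and hence
is stable under the connected group $\mathrm{GL}_{d+1}$. It follows that $q$ is
invariant under permutations of the rows. As $q$ is not a square, one of its
partial derivatives is nonzero. By the symmetry, so is one of the $\partial_vq$.

Let $\lambda_v$ be the image of $\partial_vq$ in $\kappa$. Since $\partial_vq$
has smaller degree than $q$, we have $\lambda\ne0$. The identity
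\[
q^2\partial_wu=q\,\partial_w(qu)+(\partial_wq)(qu)
\]
shows that $q^2\partial_wu$ reduces to $\lambda_w\overline u$ modulo $q$. Now
Lemma~\ref{commute} gives
\[
(\lambda_wx_v-\lambda_vx_w)\,\overline u=0\qquad\text{for all }v,w .
\]
These linear forms generate the homogeneous ideal of the point $\lambda$.
Therefore $\overline u$ is a multiple of evaluation at $\lambda$.

A nonempty subset $G$ of the support of $\lambda$ with $|G|\le m$ is the support
of a monomial of degree $m$ on which $\overline u$ does not vanish. Hence
$G\in\Delta$, and the support of $\lambda$ lies in $\hD$. It contains $F$ by the
second assertion of Lemma~\ref{simple}.
\end{proof}

\begin{Theorem}\label{main}
With assumptions as in \ref{setup}, let $F\in\Delta$ with $|F|=r$. Then
\[
\vol\big(x_F\cdot(\Theta:K)_{d-r}\big)=0
\quad\text{if and only if}\quad F\text{ is fillable}.
\]
In this case the element $u$ of Lemma~\ref{linkage} is a linear combination of
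the $\ep_\tau$ with $F\subset\tau\in\hD$ and $|\tau|=d+1$. In particular, if
$\Delta$ is a homology sphere, then $x_F\in K$ if and only if $F$ is fillable.
\end{Theorem}
\begin{proof}
Suppose that $F$ is fillable. Then there is a set $C$ of faces $\tau\in\hD$,
each of size $d+1$ and containing $F$, such that no simplex of the cycle
$[\Delta]+\sum_{\tau\in C}\partial\tau$ contains $F$. By \ref{volume},
\[
x_F\vol=\sum_{\tau\in C}\frac{\ep_\tau(x_F)}{\ep_\tau(x_\tau)}\,\ep_\tau
\qquad\text{on }S_{d-r}.
\]
Since $\tau\in\hD$, the functional $\ep_\tau$ vanishes on $(I_\Delta)_m$ and
defines an element of $A_m^*$. Thus
\[
u=\sum_{\tau\in C}\frac{\ep_\tau(x_F)}{\ep_\tau(x_\tau)\,[\tau]}\,\ep_\tau\in A_m^*
\]
satisfies $\ell u=x_F\vol$.

Conversely, suppose that $u$ exists. Let $\rho\subset[n]\setminus F$ have $m$
elements. We claim that
\begin{equation}\label{support}
u(x_\rho)=0\qquad\text{if }F\cup\rho\notin\hD .
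\end{equation}
Indeed, by Lemma~\ref{residue} every residue of $u$ vanishes on such an
$x_\rho$. As the poles are simple, $u(x_\rho)$ lies in $k_0[b_1,\ldots,b_n]$. On
the other hand, for $0\ne t\in k_0$ the substitution $b_v\mapsto tb_v$
multiplies $\ell$ by $t$. By uniqueness it multiplies $u$ by $t^{-1}$. A
polynomial with this property is zero, which proves (\ref{support}).

Set $c_\rho=[F\cup\rho]\,u(x_\rho)$. By (\ref{support}), $\sum c_\rho\,\rho$ is
a chain in $\lk_{\hD}F$ with coefficients in $k$. To compute its boundary, let
$G\subset[n]\setminus F$ have $d-r$ elements. Consider the determinant whose
columns are the columns of $(a_{sv})$ indexed by $F\cup G$, followed by
$(\theta_0,\ldots,\theta_d)^T$. Expanding it in two ways gives
\[
\sum_{w\notin F\cup G}[F\cup G\cup w]\,x_w\equiv[F\cup G]\,\ell
\pmod{\theta_1,\ldots,\theta_d}.
\]
Multiplying by $x_G$ and applying $u$, we find
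\[
\sum_{\rho\supset G}c_\rho=[F\cup G]\,u(\ell x_G)=[F\cup G]\vol(x_Fx_G).
\]
The right hand side is $1$ if $F\cup G\in\Delta$ and $0$ otherwise. Thus
$[\lk_\Delta F]$ is a boundary in $\lk_{\hD}F$ over $k$, and hence over $\F$.

The remaining assertions follow from Lemma~\ref{linkage}.
\end{proof}

\section{Spheres: the support of affine stresses}

In this section we apply Theorem~\ref{main} to spheres in Euclidean space. A
map $p:[n]\to\R^d$ determines the $\R[\Delta]$-ideal
\[
K_p=\Big(\sum_vp(v)_1x_v,\ \ldots,\ \sum_vp(v)_dx_v,\ \sum_vx_v\Big).
\]
An \emph{affine $r$-stress} is a linear functional on $(\R[\Delta]/K_p)_r$; see
\cite{Le,MNZ}. For $r=2$ these are the equilibrium stresses of the graph of
$\Delta$. A face $F$ with $r$ vertices is \emph{stressed} if some affine
$r$-stress is nonzero on $x_F$, that is, if $x_F\notin K_p$. We call $p$
\emph{generic} if its coordinates are algebraically independent over $\Q$.

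\begin{Theorem}\label{real}
Let $\Delta$ be an $\F$-homology $(d-1)$-sphere, let $p$ be generic, and let
$2\le r\le d/2$. Every face with $r$ vertices that is not fillable is stressed.
\end{Theorem}
\begin{proof}
Let $k'=\Q(a_{sv}\mid 0\le s\le d,\ v\in[n])$ and
$K'=(\theta_0,\ldots,\theta_d)\subset k'[\Delta]$. Suppose that $x_F\in K_p$.
Identify $p(v)_s$ with $a_{sv}/b_v$ and substitute $b_vx_v$ for $x_v$. This
shows that $x_F\in K'$. Since $\Delta$ is Cohen--Macaulay over $\Q$,
\[
\dim_{k'}\big(k'[\Delta]/(K',x_F)\big)_r=\dim_{k'}\big(k'[\Delta]/K'\big)_r\ge h_r-h_{r-1}.
\]
The left hand side is the corank of a matrix of integer polynomials, so it
cannot decrease modulo $2$. Thus
$\dim_k(k[\Delta]/(K,x_F))_r\ge h_r-h_{r-1}$.

On the other hand, $\ell$ is injective on $A_{r-1}\simeq A_m^*$ by
Lemma~\ref{lefschetz}. Hence $\dim_k(k[\Delta]/K)_r=h_r-h_{r-1}$. It follows
that $x_F\in K$, and $F$ is fillable by Theorem~\ref{main}.
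\end{proof}

\begin{Corollary}\label{NZconj}
With assumptions as in Theorem~\ref{real}, a face with $r$ vertices is stressed
unless it lies in a set of $d+1$ vertices whose $(d-r)$-skeleton belongs to
$\Delta$. In particular, if $\Delta$ has no missing faces of dimension greater
than $d-r$, then every face with $r$ vertices is stressed.
\end{Corollary}
\begin{proof}
A fillable face lies in a face of $\hD$ with $d+1$ vertices. Under the last
assumption $\hD=\Delta$, and there is no such face.
\end{proof}

Genericity cannot be replaced by convex position. We recall examples of the
following type from work of Novik and Zheng.

\begin{Example}
Place three triangles, each with barycenter at the origin, in complementary
planes of $\R^6$. Let $\Delta$ be the boundary of their convex hull, so that
$d=6$, and take $r=3$. The missing faces are the three triangles, hence
$\hD=\Delta$. For this embedding $p$ one has
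\[
\R[\Delta]/K_p\simeq\R[x,y,z]/(x^3,y^3,z^3,x+y+z).
\]
As $x+y+z$ divides $x^3+y^3+z^3-3xyz$, the monomial $xyz$ vanishes in this ring.
So the faces with one vertex in each triangle are unstressed. By
Corollary~\ref{NZconj} they all become stressed after a generic perturbation.
\end{Example}

\section{Manifolds: the generalized lower bound theorem}

In this section we keep the assumptions of \ref{setup} and take Betti numbers
over $\F$. Write $\gamma_j=\sum_{s=1}^j(-1)^{j-s}\beta_{s-1}$, so that
$\gamma_j+\gamma_{j-1}=\beta_{j-1}$. Let $A_j\vol\subset A_{d-j}^*$ be the space
of functionals $y\vol$ with $y\in A_j$. By Schenzel's formula \cite{Sc} and the
theorem of Novik and Swartz on the Gorenstein quotient of $A$ \cite{NS2}, one
has for $0\le j<d$,
\begin{equation}\label{NS}
\dim A_j\vol=h_j-\binom dj\gamma_j,\qquad
\dim A_j=\dim A_j\vol+\binom dj\beta_{j-1}.
\end{equation}
The following count is the known proof of (\ref{glb}); compare \cite{NS1,MN2}.

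\begin{Lemma}\label{count}
The space $\ell A_m^*$ is contained in $A_r\vol$, and its codimension there is
$h_r-h_{r-1}-\binom{d+1}{r}\gamma_r$.
\end{Lemma}
\begin{proof}
The containment follows from (\ref{yv}). One has
$\dim A_m\vol=\dim A_{r-1}\vol$, since both numbers are the rank of the same
pairing. Poincar\'e duality gives $\beta_{m-1}=\beta_{r-1}$. Hence by
Lemma~\ref{lefschetz} and (\ref{NS}),
\[
\dim\ell A_m^*=\dim A_m=h_{r-1}+\binom d{r-1}(\beta_{r-1}-\gamma_{r-1})
=h_{r-1}+\binom d{r-1}\gamma_r .
\]
Subtract this from $\dim A_r\vol=h_r-\binom dr\gamma_r$.
\end{proof}

We now assemble the fillings of the individual faces. Murai and Nevo \cite{MN1}
recognized a ball by first proving that it is Cohen--Macaulay and then examining
its canonical module. We follow their strategy in each vertex link.

\begin{Proposition}\label{assemble}
Suppose that every face of $\Delta$ with $r$ vertices is fillable. Let $N$ be
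the complex generated by the faces of $\hD$ with $d+1$ vertices. Then $N$ is an
$\F$-homology $d$-manifold with boundary $\Delta$.
\end{Proposition}
\begin{proof}
Fix a vertex $v$ and write $L=\lk_\Delta v$ and $B=\lk_Nv$. Let $f$ be the
number of facets of $B$. Let $h(t)$ and $g(t)$ be the Hilbert series of $A^v$
and $A^v/\ell A^v$.

We first bound $f$ from below. For each face $F$ with $r$ vertices,
Theorem~\ref{main} gives $u_F\in A_m^*$ with $\ell u_F=x_F\vol$. Let
$y_F\in A^v_{r-1}$ be defined by $x_vu_F=x_vy_F\vol$. By (\ref{local}) the
elements $\ell y_F=x_F$ span $A^v_r$. Lemma~\ref{lefschetz} now shows that
$\ell:A^v_{r-1}\to A^v_r$ is bijective and that the $y_F$ span $A^v_{r-1}$. It
also shows that $\deg g\le r-1$ and $g(1)=\dim A^v_{r-1}$. Each $x_vu_F$ is a
linear combination of the $f$ functionals $\ep_\tau$, where $\tau$ is a facet of
$N$ containing $v$. By (\ref{star}) we conclude that $g(1)\le f$.

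Next we show that $B$ is Cohen--Macaulay. Every face of $B$ with at most $d-r$
vertices lies in $L$, by the definition of $\hD$. So in degrees at most $d-r$
the ring $k[\st_Nv]$ is a quotient of $k[\st_\Delta v]$. Since $r\le d-r$, the
ring $k[\st_Nv]/(\theta_0,\ldots,\theta_d)$ vanishes in degree $r$, and its
Hilbert series is bounded coefficientwise by $g(t)$. Its length is therefore at
most $g(1)\le f$. But $k[\st_Nv]$ has dimension $d+1$ and multiplicity $f$.
Hence it is Cohen--Macaulay, $g(1)=f$, and $k[B]$ has Hilbert series
$g(t)/(1-t)^d$.

We now compare $B$ with $L$. The Hilbert function of $A^v$ is symmetric and does
not increase from degree $r-1$ on. So it is constant in degrees
$r-1,\ldots,d-r$, and $(1-t)h(t)=g(t)-t^dg(1/t)$. As $k[L]$ has Hilbert series
$h(t)/(1-t)^{d-1}$, it follows that
\begin{equation}\label{series}
H_{k[B]}(t)-H_{k[L]}(t)=\frac{t^dg(1/t)}{(1-t)^d}.
\end{equation}
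This series has no terms of degree at most $d-r$. Thus $B$ and $L$ have the same
faces with at most $d-r$ vertices. The regularity of $k[B]$ is $\deg g\le r-1$,
so the minimal nonfaces of $B$ have at most $r$ vertices. Therefore $L\subset B$.

By Reisner's criterion $\widetilde H_{d-2}(B;\F)=0$, so $[L]=\partial c$ for a
sum $c$ of facets of $B$. We claim that every facet occurs in $c$. Let $C$ be
the set of all $\sigma\cup v$ with $\sigma$ occurring in $c$. No simplex of the
cycle $[\Delta]+\sum_{\tau\in C}\partial\tau$ contains $v$. By (\ref{simplex}),
$x_v\vol$ is a linear combination of the $\ep_\tau$ with $\tau\in C$. The same
then holds for all functionals $x_vy\vol$ with $y\in A^v_{d-r}$. By (\ref{star})
these form a space of dimension $\dim A^v_{r-1}=f$. Hence $|C|\ge f$, as claimed.

For $G\in B$ let $\delta_G=\dim\widetilde H_{d-1-|G|}(\lk_BG;\F)$. The lower
homology of $\lk_BG$ vanishes because $B$ is Cohen--Macaulay. If $G\notin L$,
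the claim shows that the sum of the facets of $\lk_BG$ is a nonzero cycle, so
$\delta_G\ge1$. The right hand side of (\ref{series}) is the Hilbert series of
the canonical module of $k[B]$. Hochster's formula \cite[5.3.8]{BH} therefore
gives
\[
\sum_{G\in B}\delta_G\Big(\frac t{1-t}\Big)^{|G|}
=\sum_{G\in B\setminus L}\Big(\frac t{1-t}\Big)^{|G|}.
\]
Consequently $\delta_G=1$ for $G\in B\setminus L$ and $\delta_G=0$ for $G\in L$.

Letting $v$ vary, we see that $\Delta\subset N$. Furthermore, the link in $N$ of
a nonempty face $H$ is acyclic if $H\in\Delta$, and has the homology of a sphere
of dimension $d-|H|$ otherwise. This is the assertion.
\end{proof}

\begin{Theorem}\label{GLBT}
Let $\Delta$ be a connected $\F$-homology manifold of dimension $d-1$ without
boundary, and let $2\le r\le d/2$. Then $(\ref{glb})$ holds for the Betti
numbers over $\F$, and the following are equivalent:
\begin{itemize}
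\item[(a)] Equality holds in $(\ref{glb})$.
\item[(b)] Every face of $\Delta$ with $r$ vertices is fillable.
\item[(c)] $\Delta$ is $(r-1)$-stacked.
\end{itemize}
\end{Theorem}
\begin{proof}
Lemma~\ref{count} gives the inequality, and shows that (a) holds if and only if
$\ell A_m^*=A_r\vol$. The latter space is spanned by the functionals $x_F\vol$
with $F\in\Delta$ and $|F|=r$. Thus (a) and (b) are equivalent by
Lemma~\ref{linkage} and Theorem~\ref{main}.

If (b) holds, Proposition~\ref{assemble} provides a homology manifold
$N\subset\hD$ with boundary $\Delta$. The faces of $\hD$ of dimension at most
$d-r$ lie in $\Delta$, which gives (c). Conversely, a manifold $N$ as in the
definition of stackedness is contained in $\hD$, and the sum of its facets has
boundary $[\Delta]$. The sum of the facets of $\lk_NF$ then has boundary
$[\lk_\Delta F]$, which gives (b).
\end{proof}

\begin{Corollary}
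With assumptions as in Theorem~\ref{GLBT}, the inequality $(\ref{glb})$ holds
for the Betti numbers over $\Q$. If it is an equality, then $\Delta$ is
$(r-1)$-stacked.
\end{Corollary}
\begin{proof}
Let $\nu_j$ be the dimension over $\F$ of the kernel of multiplication by $2$ on
$H_j(\Delta;\mathbb Z)$. The universal coefficient theorem gives
$\beta_j(\F)=\beta_j(\Q)+\nu_j+\nu_{j-1}$. Hence
$\gamma_r(\F)=\gamma_r(\Q)+\nu_{r-1}\ge\gamma_r(\Q)$, and both assertions follow
from Theorem~\ref{GLBT}.
\end{proof}

\end{document}
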